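\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\D{{\mathbb{D}}}
\def\Z{{\mathbb{Z}}}
\def\Q{{\mathbb{Q}}}
\def\P{{\mathbb{P}}}
\def\O{{\mathcal{O}}}
\def\X{{\mathcal{X}}}

\begin{document}
\title{On the wormhole theorems of Urz\'ua and Vilches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Urz\'ua and Vilches on the wormhole conjecture. The theorem on flips follows from the semicontinuity of plurigenera, without computing any flip, and it extends to rational surfaces. The theorem on nefness follows by intersecting the canonical class with a few explicit divisors, without using any deformation.
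\end{abstract}

\subjclass[2020]{14J10, 14E30, 14J29, 14J17}
\keywords{Wormhole conjecture, Wahl singularity, extremal P-resolution, minimal model program, plurigenera}

\maketitle
\tableofcontents

\section{Introduction} \label{s1}

After the work of Lee and Park \cite{LP07}, $\Q$-Gorenstein smoothings of surfaces with Wahl singularities became a standard way to construct surfaces of general type, and to explore the boundary of the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli spaces $\overline{M}_{K^2,\chi}$. In \cite{UV22}, Urz\'ua and Vilches introduced a surgery on these degenerations, which they named a wormhole.

Let $X_1$ be a projective surface with Wahl singularities and $K_{X_1}$ ample. Suppose that a curve $C_1 \subset X_1$ is the exceptional curve of an extremal P-resolution $X_1 \to Y$ of a cyclic quotient singularity $Q \in Y$ (Definition \ref{extP}). If $Q$ has a second extremal P-resolution $X_2 \to Y$, then $X_1$ and $X_2$ have the same $K^2$ and $\chi$, but $K_{X_2}$ can fail to be nef. To find the stable limit of a $\Q$-Gorenstein smoothing of $X_2$, one first runs the minimal model program (MMP) on the family. Each divisorial contraction would raise $K^2$ by one, and so would change the moduli space.

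\begin{conjecture}[Wormhole conjecture \cite{UV22}] \label{conj}
This MMP has no divisorial contractions and ends with a minimal model. Hence the stable limit lies in the moduli space $\overline{M}_{K^2,\chi}$ which contains $X_1$.
\end{conjecture}

The main results of \cite{UV22} are Theorems 1.2 and 1.3 there, together with Corollary 1.4. The purpose of this paper is to prove them in a simpler way. We keep their numbering, and we drop the hypotheses that are no longer needed.

\begin{theorem} \label{nef}
Let $Y$ be a normal projective surface which is not rational, and whose only singular point is a cyclic quotient singularity $Q$. Let $f_i \colon (C_i \subset X_i) \to (Q \in Y)$, $i=1,2$, be extremal P-resolutions such that:
\begin{itemize}
\item $C_2$ becomes a $(-1)$-curve on the minimal resolution of $X_2$.
\item $K_{X_1}$ is nef.
\end{itemize}
Then $K_{X_2}$ is nef.
\end{theorem}

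\begin{theorem} \label{flips}
Let $Y$ be a normal projective surface with a cyclic quotient singularity $Q$, and at worst Wahl singularities elsewhere. Let $f_i \colon (C_i \subset X_i) \to (Q \in Y)$, $i=1,2$, be extremal P-resolutions such that:
\begin{itemize}
\item Either $C_2$ contains exactly one singular point of $X_2$ and becomes a $(-2)$-curve on the minimal resolution, or it becomes a $(-1)$-curve there.
\item $K_{X_1}$ is nef.
\end{itemize}
Then the MMP of any $\Q$-Gorenstein smoothing $(X_2 \subset \X_2) \to (0 \in \D)$ consists of flips only, and it ends with a minimal model.
\end{theorem}

\begin{corollary} \label{cor}
Conjecture \ref{conj} holds whenever $C_2$ is as in Theorem \ref{flips}.
\end{corollary}

In \cite{UV22} all three statements assume that the surfaces are not rational and that both $X_i$ are smoothable, and Theorem \ref{flips} assumes that $Y$ is smooth away from $Q$. The rational case is listed as open in \cite[\S 6.2]{UV22}.

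The only earlier proofs we know are the original ones. (Stern \cite{S22} applies the two theorems, and Negrete \cite{N25} classifies the possible singularities $Q$.) In \cite{UV22}, Theorem \ref{nef} rests on the classification of $3$-fold extremal neighborhoods, followed by seven lemmas which sort pairs of Wahl chains into types and subtypes. Theorem \ref{flips} uses that analysis and five more lemmas to follow the MMP flip by flip. The corollary needs a further reduction by partial smoothings.

Here Theorem \ref{flips} and Corollary \ref{cor} come from one observation. Pluricanonical forms on $X_2$ descend to $Y$, so by semicontinuity the canonical volume of the general fiber is at most $K_Y^2$. The number $d$ of divisorial contractions therefore satisfies
\[ d \leq K_Y^2-K_{X_2}^2 < K_{X_2} \cdot C_2, \]
and the hypothesis on $C_2$ makes the right side smaller than $1$. This is done in Section \ref{s5}, independently of Theorem \ref{nef}. The proof of Theorem \ref{nef}, in Section \ref{s4}, takes place on one fixed smooth surface. The case which occupies most of \cite[\S 4]{UV22} is excluded by the single nef divisor \eqref{N}.

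Several ingredients are known, although we include their proofs. From \cite{UV22} come the plan of playing a $(-1)$-curve against nonruledness, the bounds in Lemma \ref{wahl}(3), the equality $K_{X_1}^2=K_{X_2}^2$, and the argument for Lemma \ref{Y}(3); see Lemmas 4.4, 3.3 and 3.2 there. The divisor in Lemma \ref{tip} is a version of \cite[Lemma 9.1]{ES20}. The divisor $A_W$ of Lemma \ref{wahl} is suggested by the appearance of Wahl chains in blown-up nodal elliptic fibers \cite[\S 4]{K92}. Plurigenera of special and general fibers were already compared in \cite[Lemma 2.4]{K92}, and we exclude a rational general fiber as in \cite[Lemma 2.3]{U16}.

\subsubsection*{Notation and conventions}

\noindent

\begin{itemize}
\item The ground field is $\mathbb{C}$, and $(0 \in \D)$ is a small disk.
\item By a $(-m)$-curve we mean a smooth rational curve of self-intersection $-m$. Ruled means birationally ruled.
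\item All surfaces have quotient singularities, so they are $\Q$-factorial and log terminal.
\item A curve and its strict transform are denoted by the same letter.
\item In a chain $[b_1,\dots,b_r]$, the symbol $2^k$ stands for $k$ consecutive $2$'s.
\end{itemize}

\section{A review on Wahl chains and extremal P-resolutions} \label{s2}

\subsection{Wahl chains}

The \emph{Wahl singularities} are the cyclic quotients $\frac{1}{m^2}(1,ma-1)$ with $0<a<m$ and $\gcd(a,m)=1$. Let $X$ be a surface with only such singularities, and let $\sigma \colon S \to X$ be its minimal resolution. The \emph{log discrepancies} $\alpha(V) \in (0,1)$ of the exceptional curves $V$ are defined by
\begin{equation} \label{pullback}
\sigma^*K_X = K_S+\sum_V \big(1-\alpha(V)\big)V .
\end{equation}

Over each singular point lies a \emph{Wahl chain} $W=W_1+\dots+W_r$, where $W_i$ is a $(-b_i)$-curve. By \cite[Proposition 3.11]{KSB88}, the sequences $[b_1,\dots,b_r]$ are generated from $[4]$ by the two operations which send $[b_1,\dots,b_r]$ to $[2,b_1,\dots,b_r+1]$ and to $[b_1+1,\dots,b_r,2]$. Hence $K_S \cdot W=\sum (b_i-2)=r+1$. Let $k$ be the length of the last run of equal operations. After reversing it if necessary, the chain is
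\begin{equation} \label{shape}
[2^k,k+4] \ \ (k \geq 0) \qquad \text{or} \qquad [2^k,b_{k+1},\dots,b_{r-1},k+2] \ \ (k \geq 1).
\end{equation}
We always use this orientation. We call $W_1$ the \emph{tip}, $W_r$ the \emph{head}, and the $(-2)$-curves $W_1,\dots,W_k$ the \emph{tail}. In $[4]$ the tip equals the head and the tail is empty.

Put $\alpha_i=\alpha(W_i)$ and $\alpha_0=\alpha_{r+1}=1$. Then
\begin{equation} \label{rec}
b_i\alpha_i=\alpha_{i-1}+\alpha_{i+1} \quad (1 \leq i \leq r), \qquad \alpha_1+\alpha_r=1.
\end{equation}
The first relation is adjunction. For the second, recall that the two end curves over $\frac1n(1,q)$ have log discrepancies $\frac{q+1}{n}$ and $\frac{q'+1}{n}$, where $0<q'<n$ is the inverse of $q$ modulo $n$. Here these numbers are $\frac am$ and $\frac{m-a}{m}$.

\begin{lemma} \label{wahl}
Let $W$ be a Wahl chain with tail of length $k$. Put $w=\alpha_r$ and $A_W=\sum_{i=1}^r \alpha_iW_i$.
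\begin{enumerate}
\item $K_S \cdot A_W=1$, and $-A_W \cdot W_i$ is the number of times that $i$ occurs in the pair $(1,r)$.
\item $\alpha_i=1-iw$ for $i \leq k+1$, and $\alpha_i \leq w \leq \frac12$ for $k<i\leq r$.
\item $\frac{1}{k+2} \leq w<\frac{1}{k+1}$, with equality on the left for $[2^k,k+4]$.
\item $b_i\alpha_i \leq 1$ for $k<i<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is read off from \eqref{rec}, since
\[ K_S \cdot A_W=\sum_{i=1}^r(\alpha_{i-1}-2\alpha_i+\alpha_{i+1})=2-\alpha_1-\alpha_r. \]
By \eqref{rec} the sequence $\alpha_i$ is convex, and it is linear for $0 \leq i \leq k+1$. So $\alpha_i=1-iw$ in this range, and $\alpha_{k+1}>0$ gives $w<\frac1{k+1}$. In the first case of \eqref{shape} we have $\alpha_{k+1}=w$, that is, $(k+2)w=1$. In the second, $(k+2)w=\alpha_{r-1}+1>1$. This proves (3). It also gives $w \leq \frac12$ and $\alpha_{k+1} \leq w=\alpha_r$, so (2) follows by convexity. In (4) we have $i \geq 2$, and (2) gives $\alpha_{i-1}+\alpha_{i+1} \leq (1-w)+w$.
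\end{proof}

\subsection{Extremal P-resolutions}

\begin{definition} \label{extP}
Let $Q \in Y$ be a cyclic quotient singularity. A proper birational morphism $f \colon (C \subset X) \to (Q \in Y)$ is an \emph{extremal P-resolution} if it is an isomorphism over $Y \setminus \{Q\}$, the surface $X$ has at worst Wahl singularities, $C=f^{-1}(Q)$ is a smooth rational curve, and $K_X \cdot C>0$.
\end{definition}

We use the following description \cite[Lemma 3.14]{KSB88}, \cite[\S 4]{HTU17}. The minimal resolution $S$ of $X$ is obtained from that of $Y$ by blowing up nodes of the chain over $Q$. Thus $C$ contains at most two singular points of $X$, and on $S$ it meets each of their Wahl chains once, transversally, at an end curve. If $C^2=-c$ on $S$, then \eqref{pullback} gives
\begin{equation} \label{KC}
K_X \cdot C=c-2+\sum_U\big(1-\alpha(U)\big),
\end{equation}
where $U$ runs over these end curves. In particular $c=1$ forces two singular points.

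Write $f^*K_Y=K_X+\nu C$. Then $\nu=-K_X\cdot C/C^2>0$, and $\nu<1$ because $Y$ is log terminal. As $K_Y^2=f^*K_Y \cdot K_X$, we obtain
\begin{equation} \label{gap}
0<K_Y^2-K_X^2=\nu\, K_X \cdot C<K_X \cdot C .
\end{equation}

\section{General set-up} \label{s3}

\subsection{Smoothings and their MMP} \label{s31}

Let $X$ be a projective surface with Wahl singularities. A \emph{$\Q$-Gorenstein smoothing} of $X$ is a proper flat family $(X \subset \X) \to (0 \in \D)$ with central fiber $X$, such that $K_{\X}$ is $\Q$-Cartier and $X_t$ is smooth for $t \neq 0$. The number $K_{X_t}^2$ does not depend on $t \in \D$.

The MMP in Theorem \ref{flips} is that of \cite[Theorem 5.3]{HTU17} and \cite[\S 2]{U16}. We need only its general form. Each step produces a $\Q$-Gorenstein smoothing of a surface with Wahl singularities birational to $X$. A flip does not change the fibers over $t \neq 0$, and a divisorial contraction blows down one $(-1)$-curve in each of them. After finitely many steps one reaches one of the following:
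\begin{itemize}
\item a \emph{minimal model}, that is, a family whose central fiber has nef canonical class;
\item a family with general fiber $\P^2$;
\item a smooth deformation of a geometrically ruled surface.
\end{itemize}

\subsection{Wormholes}

The surface $X_1$ enters the proofs of the two theorems only through the next lemma.

\begin{lemma} \label{Y}
Let $f_i \colon X_i \to Y$, $i=1,2$, be extremal P-resolutions of the same point of a projective surface $Y$, and assume that $K_{X_1}$ is nef. Then:
\begin{enumerate}
\item $K_Y$ is nef.
\item $K_Y^2>K_{X_2}^2=K_{X_1}^2 \geq 0$.
\item If $Y$ is ruled, then it is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a curve $\Gamma \subset Y$ the divisor $f_1^*\Gamma$ is effective, so $K_Y \cdot \Gamma=K_{X_1} \cdot f_1^*\Gamma \geq 0$.

(2) Let $S_i$ be the minimal resolution of $X_i$, and let $\rho$ denote the Picard number. A Wahl chain $W$ of length $r$ contributes $K_{S_i}\cdot(W-A_W)=r$ to $K_{X_i}^2-K_{S_i}^2$. Hence $K_{X_i}^2=K_{S_i}^2+\rho(S_i)-\rho(Y)-1$. This is independent of $i$, because $K^2+\rho$ is a birational invariant of smooth surfaces. The strict inequality is \eqref{gap}.

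(3) Otherwise $S_1$ is ruled over a curve of positive genus, and the exceptional curves of $S_1 \to Y$, being rational, lie in fibers. Then $K_Y$ has degree $-2$ on a general fiber, against (1).
\end{proof}

\section{Proof of Theorem \ref{nef}} \label{s4}

We write $X$, $C$, $f$ for $X_2$, $C_2$, $f_2$. The minimal resolution $\sigma \colon S \to X$ contracts two Wahl chains $E$ and $F$, which are joined by the $(-1)$-curve $C$. By Lemma \ref{Y}, $K_Y$ is nef and $S$ is not ruled. Hence a positive multiple of $K_S$ is effective, and this gives the following test.
\begin{itemize}
\item[$(*)$] \emph{If an effective $\Q$-divisor $N$ on $S$ has nonnegative intersection with each of its components, then it is nef, and so $K_S \cdot N \geq 0$.}
\end{itemize}

Suppose that $K_X \cdot \Gamma<0$ for some irreducible curve $\Gamma$. Then $\Gamma \neq C$, and $K_S \cdot \Gamma<0$ by \eqref{pullback}. Applying $(*)$ to $\Gamma$ and then to $\Gamma+C$, we see that on $S$ the curve $\Gamma$ is a $(-1)$-curve disjoint from $C$.

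Let $V_1,\dots,V_n$ be the components of $E+F$ which meet $\Gamma$, where $V$ is listed $\Gamma \cdot V$ times. The pullback of $K_Y$ to $S$ is $K_S$ plus an exceptional divisor with coefficients less than $1$, so $K_Y \cdot \Gamma \geq 0$ forces $n \geq 2$. On the other hand, $K_X \cdot \Gamma<0$ means that
\begin{equation} \label{neg}
\sum_{j=1}^n \big(1-\alpha(V_j)\big)<1.
\end{equation}
After renaming, we may therefore assume that $\alpha(V_1)>\frac12$ and $V_1 \subset F$. Let $l$ and $k$ be the lengths of the tails of $E$ and $F$, and let $x$ and $y$ be the log discrepancies of their heads, respectively. We first locate $\Gamma$.

\begin{lemma} \label{tip}
We have $k \geq 1$, and $V_1$ is the tip $F_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{wahl}(2), $V_1=F_i$ with $i \leq k$ and $iy<\frac12$. By Lemma \ref{wahl}(3), $2i<k+2$. If $i \geq 2$, this gives $i<k$, so $F_{i-1}$, $F_i$, $F_{i+1}$ are $(-2)$-curves. Then $F_{i-1}+2F_i+F_{i+1}+2\Gamma$ violates $(*)$.
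\end{proof}

We now define
\[ T=(k+1)\Gamma+kF_1+(k-1)F_2+\dots+F_k . \]
We have $T \cdot F_1=(k+1)(\Gamma \cdot F_1-1)$, and $T \cdot F_j=(k+1)\,\Gamma\cdot F_j$ for $1<j \leq k$. So $T$ is nonnegative on every curve other than $\Gamma$, and
\[ K_S \cdot T=-(k+1), \qquad T \cdot \Gamma \geq -1, \qquad T \cdot V_j \geq k+1 \quad (j \geq 2). \]

\begin{lemma} \label{head}
We have $n=2$, the curve $V_2$ is the head of $E$, and $x>y$.
\end{lemma}

\begin{proof}
Let $G$ be any of $V_2,\dots,V_n$, and put $g=-G^2$. Then
\[ (T+G)\cdot \Gamma \geq 0, \qquad (T+G)\cdot G \geq k+1-g, \qquad K_S \cdot (T+G)=g-k-3, \]
so $(*)$ gives $g \geq k+2 \geq 3$. In particular $G$ is not in a tail. Since $1-\alpha(F_1)=y$, inequality \eqref{neg} gives $\alpha(G)>y$. Hence $g\,\alpha(G)>(k+2)y \geq 1$, and $G$ is a head by Lemma \ref{wahl}(4). As $\alpha(G)>y$, it is the head of $E$, and $x>y$. Each of $V_2,\dots,V_n$ thus contributes $1-x \geq \frac12$ to \eqref{neg}, so $n=2$.
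\end{proof}

\begin{proof}[Proof of Theorem \ref{nef}]
Let $G$ be the head of $E$, with $G^2=-g$, and let $F_s$ be the head of $F$. By \eqref{KC}, the log discrepancies of the two end curves met by $C$ add up to less than $1$. The one in $E$ is at least $x>y$, while $\alpha(F_1)=1-y$. So $C$ meets $F$ at $F_s$. By Lemma \ref{wahl}(1), the divisor
\[ P=A_F+C+\Gamma \]
is orthogonal to every $F_j$, and $K_S \cdot P=-1$. The two possible configurations are shown in Figure \ref{fig}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[every node/.style={inner sep=2pt,font=\small}]
\begin{scope}
\node (a) at (0,0) {$F_1$}; \node (b) at (1.4,0) {$F_s$}; \node (c) at (2.4,0) {$C$};
\node (d) at (3.4,0) {$E_1$}; \node (e) at (4.8,0) {$G$}; \node (g) at (2.4,1) {$\Gamma$};
\draw[dotted,thick] (a)--(b) (d)--(e);
\draw (b)--(c)--(d) (a)--(g)--(e);
\end{scope}
\begin{scope}[xshift=6.5cm]
\node (a) at (0,0) {$F_1$}; \node (b) at (1.4,0) {$F_s$}; \node (c) at (2.4,0) {$C$};
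\node (d) at (3.4,0) {$G$}; \node (e) at (4.8,0) {$E_1$}; \node (g) at (1.7,1) {$\Gamma$};
\draw[dotted,thick] (a)--(b) (d)--(e);
\draw (b)--(c)--(d) (a)--(g)--(d);
\end{scope}
\end{tikzpicture}
\caption{The dual graphs in Case 1 and Case 2.} \label{fig}
\end{figure}

\medskip
\noindent \textbf{Case 1: $C$ meets the tip $E_1$.} Then $Z=P+A_E$ is orthogonal to all components of $E$ and $F$, so $Z=\sigma^*(C+\Gamma)$. We have $K_S \cdot Z=0$ and $C \cdot Z=y-1+(1-x)=y-x$. Therefore
\[ f^*K_Y \cdot (C+\Gamma)=K_S \cdot Z+\nu\, C \cdot Z=\nu(y-x)<0, \]
although $K_Y$ is nef.

\medskip
\noindent \textbf{Case 2: $C$ meets the head $G$.} The divisor $T+G+C$ has intersections $0$, $0$, $k+2-g$, $g-k-4$ with $\Gamma$, $C$, $G$, $K_S$ respectively. So $(*)$ gives $g \geq k+3$. From $\frac{1}{k+2} \leq y<x<\frac1{l+1}$ we get $l \leq k$, hence $g \neq l+2$. By \eqref{shape}, $E=[2^l,l+4]$. Now $x=\frac1{l+2}>y$ gives $l<k$, while $l+4=g \geq k+3$. Thus $E=[2^{k-1},k+3]$ and $G=E_k$.

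Put $R=\frac1k(E_1+2E_2+\dots+kE_k)$, and consider
\begin{equation} \label{N}
N=P+(1-2y)\,T+(1-y)\,R .
\end{equation}
It is effective because $y \leq \frac12$. It is orthogonal to $E_1,\dots,E_{k-1}$, and $N \cdot F_j=(1-2y)\,T \cdot F_j \geq 0$ for all $j$. With $\varepsilon=1-(k+1)y$, the remaining intersection numbers are
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|cccc}
 & C & \Gamma & G & K_S \\ \hline
P & y-1 & -y & 2 & -1 \\
T & 0 & -1 & k+1 & -(k+1) \\
R & 1 & 1 & -(k+1)^2/k & k+1 \\ \hline
N & 0 & 0 & (k-1)\varepsilon/k & -\varepsilon
\end{array}
\]
By Lemma \ref{wahl}(3) we have $\varepsilon>0$, so $N$ violates $(*)$.

\medskip
Both cases are impossible. Hence $K_X$ is nef.
\end{proof}

\section{Proof of Theorem \ref{flips}} \label{s5}

The following bound holds for every wormhole, with no condition on $C_2$.

\begin{proposition} \label{bound}
In the situation of Lemma \ref{Y}, the MMP of any $\Q$-Gorenstein smoothing of $X_2$ ends with a minimal model. The number $d$ of its divisorial contractions satisfies
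\[ d \leq K_Y^2-K_{X_2}^2 . \]
\end{proposition}

\begin{proof}
Write $X=X_2$, and let $\X \to \D$ be the smoothing. Choose $e>0$ such that $eK_{\X}$ and $eK_Y$ are Cartier. For $m \in e\Z$, the line bundle $\O(mK_{\X})$ restricts to $\O(mK_{X_t})$ on each fiber. By semicontinuity, $h^0(X_t,mK_{X_t}) \leq h^0(X,mK_X)$ for all $t$ outside a countable set. A section of $mK_X$ gives a section of $mK_Y$ on $Y \setminus \{Q\}$, which extends over $Q$ by normality. So we can fix $t \neq 0$ such that
\begin{equation} \label{semi}
h^0(X_t,mK_{X_t}) \leq h^0(Y,mK_Y) \qquad \text{for all } m \in e\Z .
\end{equation}
By Lemma \ref{Y}, $K_Y$ is nef and $K_Y^2>K_X^2 \geq 0$.

We first take $m<0$. Then the right side of \eqref{semi} is zero. A rational surface with $K^2 \geq 0$ has $h^0(-K) \geq K^2+1>0$ by Riemann--Roch, so $X_t$ is not rational. This excludes the second outcome in Subsection \ref{s31}. In the third outcome $Y$ would be ruled, hence rational by Lemma \ref{Y}(3). The last family would then be a deformation of a Hirzebruch surface, and $X_t$ would again be rational. So the MMP ends with a minimal model.

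We now take $m \gg 0$, and we may assume $d \geq 1$. The fiber $M$ of the minimal model over $t$ is obtained from $X_t$ by $d$ blow-downs, so $K_M^2=K_X^2+d>0$. A compact complex surface with $K^2>0$ is rational or of general type \cite[VI.1]{BHPV04}, so $M$ is of general type. By Riemann--Roch on $M$, by \eqref{semi}, and by asymptotic Riemann--Roch for the nef divisor $K_Y$ \cite[Corollary 1.4.41]{L04},
\[ \frac{m(m-1)}{2}K_M^2+\chi(\O_M) \leq h^0(M,mK_M)=h^0(X_t,mK_{X_t}) \leq \frac{m^2}{2}K_Y^2+O(m). \]
Hence $K_X^2+d=K_M^2 \leq K_Y^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flips}]
By \eqref{KC}, the number $K_{X_2} \cdot C_2$ equals $1-\alpha(U)$ for a $(-2)$-curve through one singular point, and $1-\alpha(U)-\alpha(U')$ for a $(-1)$-curve. In both cases Proposition \ref{bound} and \eqref{gap} give $d<K_{X_2}\cdot C_2<1$. So $d=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
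By Theorem \ref{flips} and Lemma \ref{Y}(2), the fibers of the minimal model have $K^2=K_{X_1}^2>0$. The stable limit is the central fiber of its canonical model. It has quotient singularities \cite[\S 2]{U16}, and it has the same $K^2$ because the contraction to the canonical model is crepant. It is birational to $X_1$, and both have rational singularities, so they have the same $\chi$ as well.
\end{proof}

\begin{remark}
In \cite[Corollary 1.4]{UV22} the smoothings are supplied by the hypothesis $H^2(S_1,T_{S_1}(-\log D_1))=0$, where $S_i$ is the minimal resolution of $X_i$ and $D_i$ is the exceptional divisor of $S_i \to Y$. For completeness we recall why, following \cite[Lemma 3.3]{UV22}. Blowing up a node of the boundary pulls back the logarithmic tangent bundle, so the same vanishing holds on $S_2$. Removing $C_i$ from $D_i$ enlarges the bundle by a quotient supported on a curve, so $H^2$ remains zero. By \cite[\S 2]{LP07}, the local $\Q$-Gorenstein smoothings of the singularities of $X_i$ then globalize.
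\end{remark}

\section{Open questions} \label{s6}

Let $\Delta$ be the order of the singularity $Q$, and let $m_1,m_2$ be the indices of the two Wahl points on $C_2$, a missing point having index $1$. Then $K_{X_2}\cdot C_2=\delta/(m_1m_2)$ for a positive integer $\delta$, and $C_2^2=-\Delta/(m_1m_2)^2$; see \cite[\S 4]{HTU17}. By \eqref{gap}, Proposition \ref{bound} reads
\[ d \leq \delta^2/\Delta . \]
So the minimal model predicted by Conjecture \ref{conj} always exists, and the whole conjecture holds when $\delta^2<\Delta$.

\begin{example}
The singularity $\frac{1}{120}(1,49)$ has chain $[3,2,6,2,3]$. Its two extremal P-resolutions contract every curve except one of the two $(-3)$-curves. Thus it belongs to case (c) of the list of open cases in \cite[\S 6.2]{UV22}. Here $\delta=10$ and $\Delta=120$, so the conjecture holds. For the chain $[5,2^3,8,2^3,5]$, which appears in \cite[\S 6.2]{UV22} as a possible source of counterexamples, we have $\delta=68$ and $\Delta=1870$, and we only obtain $d \leq 2$.
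\end{example}

\begin{question}
Is there a wormhole with $\delta^2 \geq \Delta$ whose MMP has a divisorial contraction?
\end{question}

Nonrationality was used only to obtain $(*)$ in Section \ref{s4}.

\begin{question}
Does Theorem \ref{nef} hold when $Y$ is rational, or can flips be necessary in that case?
\end{question}

\end{document}
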